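\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\mathbf G}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}_\Phi(\mathcal O)}

\title{Presentations of profinite Chevalley groups:\\ from bounded to minimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule\medskip
{\small\noindent{\bf Abstract:}
We show that simply connected Chevalley groups over the integers of local fields have uniformly bounded profinite presentations, with no restriction on the rank or on the field. Outside finitely many pairs (root system, residue field), a minimal presentation has two generators and two relations, or three relations when the field contains a primitive $p$-th root of unity.

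\smallskip\noindent{\bf Keywords:} profinite presentations, Chevalley groups, local fields, second cohomology.

\smallskip\noindent{\bf AMS classification:} 20E18, 20F05, 20G25, 20J06, 19C09.}
\medskip\hrule

\section*{Introduction}

Let $K$ be a non-Archimedean local field with ring of integers $\OO$ and residue field $\F_q$, where $q=p^a$. Let $\G$ be a simple, simply connected Chevalley group scheme with root system $\Phi$ of rank $l\geqslant1$, and put $G=\G(\OO)$. We write $d(X)$ and $r(X)$ for the least numbers of generators and of relations of a profinite group $X$.

Capdeboscq, Lubotzky and R\'emy \cite{CLR} proved that the groups $\G(\F_q[[t]])$ with $l\geqslant2$ and $q\geqslant4$ have presentations of bounded size. The best bound we know of is that of Capdeboscq, Kirkina and Rumynin \cite{CKR}: $2$ generators and $72$ relations for $l\geqslant 2$, with exceptions for $q\leqslant3$. In characteristic $0$, the bound of \cite{CLR} depends on a number field of which $K$ is a completion. Whether this dependence is real is left open there, as is the case of $\SL_2(\F_q[[t]])$. Our first result removes all these restrictions.

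\begin{theorem}\label{bounded}
There is a constant $C$ such that, for every $\G$ and every $K$, the group $\G(\OO)$ has a profinite presentation with at most $C$ generators and $C$ relations.
\end{theorem}

Our main result gives the exact numbers. Put $\delta=1$ if $K$ contains a primitive $p$-th root of unity, and $\delta=0$ otherwise. Thus $\delta=0$ in characteristic $p$.

\begin{theorem}\label{exact}
For all but finitely many pairs $(\Phi,q)$, and for every local field $K$ with residue field $\F_q$,
$$d(G)=2\qquad\hbox{and}\qquad r(G)=2+\delta ,$$
and the two minima are attained by the same presentation.
\end{theorem}

Some pairs must be excluded. For instance, $\SL_3(\F_4[[t]])$ retracts onto $\SL_3(\F_4)$, whose Schur multiplier has rank $2$, so it needs at least four relations. We do not determine the exceptional pairs, nor the value of $C$.

Theorem \ref{exact} also bears on finite groups. Guralnick, Kantor, Kassabov and Lubotzky \cite{GKKL1} proved that finite quasisimple groups have profinite presentations with $18$ relations, and that $\dim H^2\leqslant17.5\dim M$ for their modules $M$. In \cite{GKKL2} they conjectured that, for universal covers, these constants can be replaced by $2$ and $1$. This includes the profinite form of a conjecture of J.~Wilson. We obtain it for almost all untwisted groups of Lie type.

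\begin{cor}\label{finite}
For all but finitely many pairs $(\Phi,q)$, every module $M$ for $\G(\F_q)$ satisfies $\dim H^2(\G(\F_q),M)\leqslant\dim M$, and $\G(\F_q)$ has a profinite presentation with $2$ generators and $2$ relations.
\end{cor}

Now let $P$ be a Sylow pro-$p$ subgroup of $G$. Its generators are well understood \cite{CR,CoR}. In \cite{CLR}, $r(P)$ is estimated up to a constant factor in characteristic $p$, and up to a factor of order $l^2$ in characteristic $0$. For work on the cohomology of $P$ when $p$ is large, see \cite{Ko,DL}.

\begin{theorem}\label{sylow}
There is a constant $q_0$ such that, if $q\geqslant q_0$, $p\geqslant5$ and $l\geqslant2$, then for every $K$
$$d(P)=d:=a(l+1)\qquad\hbox{and}\qquad r(P)=\frac{d(d+1)}2+a\varepsilon+\delta ,$$
where $\varepsilon=l+1$ in type $A_l$ and $\varepsilon=l$ in the other types.
\end{theorem}

In this range, the upper bounds of \cite{CLR} are therefore exact in types $A$, $D$ and $E$.

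The proofs are local, and no arithmetic group appears. Section 1 collects the facts we quote. Section 2 studies $H^2(P)$ for large $q$, by a highest weight argument in the spirit of Kostant's theorem. Section 3 treats central extensions of $\SL_2(\OO)$ for arbitrary $q$. Section 4 deals with a fixed root system. Section 5 shows that $\dim H^2(G,M)=o(\dim M)$ for non-trivial simple $M$ as $l\to\infty$, and completes the proofs.

\section{Definitions and facts from cohomology and $K$-theory}

Let $\m=\pi\OO$ be the maximal ideal, $\omega$ the valuation and $e=\omega(p)\leqslant\infty$. We write $G_n$ for the $n$-th congruence subgroup, $\bar G=\G(\F_q)$, and $X_\alpha=x_\alpha(\OO)$. In $\SL_2$ the standard elements are denoted by $x(u)$, $y(v)$ and $h(t)$. They satisfy
\begin{equation}\label{xy}
[h(t),x(u)]=x((t^2-1)u),\qquad x(u)y(v)=y(v/t)\,h(t)\,x(u/t)\quad\hbox{if } t=1+uv\in\OO^\times .
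\end{equation}
A \emph{module} is a finite-dimensional continuous representation over the algebraic closure of a finite field. Cohomology is continuous, and $h^j=\dim H^j$. We use the following facts.

\begin{description}
\item[(F1)] \cite{Lu} A finitely generated profinite group $X$ has a presentation with $d(X)$ generators and $r(X)$ relations, and
$$r(X)=d(X)-1+\sup_{M\ \rm simple}\Big\lceil\frac{h^2(X,M)-h^1(X,M)+h^0(X,M)}{\dim M}\Big\rceil .$$
For every module $Y$ we have $h^1(X,Y)\leqslant d(X)\dim Y$ and $h^2(X,Y)\leqslant r(X)\dim Y$. If $X$ is pro-$p$, then $r(X)=\max\{d(X),h^2(X,\F_p)\}$.

\item[(F2)] \cite{St} For $l\geqslant2$, the Steinberg group $\St$ maps onto $G$. The kernel is central and is generated by the symbols $h_\alpha(s)h_\alpha(t)h_\alpha(st)^{-1}$, where $s,t\in\OO^\times$ and $\alpha$ is a fixed long root.

\item[(F3)] \cite[Theorem 1.1, Corollary 1.3]{Al} The group $\St$ is the direct limit of the Steinberg groups attached to the subdiagrams with one or two nodes.

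\item[(F4)] \cite{KS}, see also \cite{Vo}. For $l$ large, $\St$ is perfect and all its central extensions split.

\item[(F5)] \cite{Mo,Ma} We have $h^1(\G(K),\F_p)=0$ and $h^2(\G(K),\F_p)=\delta$. When $\delta=1$, the non-trivial central extension is given by the Hilbert symbol of order $p$.

\item[(F6)] For all but finitely many $(\Phi,q)$, the group $\bar G$ is quasisimple, $2$-generated and has trivial Schur multiplier \cite{Sb}. The groups $\bar G$ have uniformly bounded profinite presentations \cite{GKKL1}.
\end{description}

Every element of $G$ is a product of boundedly many root elements. Hence, by (F2), a lift of $\St\to G$ to an extension of $G$ gives a continuous section, provided that it kills the symbols and is continuous on the root subgroups.

\begin{lemma}\label{crit}
Suppose that $\bar G$ is as in the first sentence of {\rm(F6)}, that $h^1(G,\F_p)=0$ and that $h^2(G,\F_p)=\delta$. Suppose also that every non-trivial simple module $M$ satisfies
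$$h^1(G,M)\leqslant\dim M\qquad\hbox{and}\qquad h^2(G,M)-h^1(G,M)\leqslant(1+\delta)\dim M .$$
Then $d(G)=2$ and $r(G)=2+\delta$.
\end{lemma}

\begin{proof}
We use Gasch\"utz's counting argument. Let $X$ be a finite quotient of $G$ and let $A$ be a minimal normal $p$-subgroup such that $X/A$ is $2$-generated. A generating pair of $X/A$ has $|A|^2$ lifts, and a lift that fails to generate $X$ generates a complement to $A$. If complements exist, their number is $|Z^1(X/A,A)|<|Z^1(G,A)|\leqslant|A|^2$. Each contains only one lift, so $X$ is $2$-generated. Induction from $\bar G$ gives $d(G)=2$.

In characteristic different from $p$ we have $H^j(G,M)=H^j(\bar G,M^{G_1})$. For the trivial module this vanishes when $j=1,2$. Now apply (F1).
\end{proof}

\section{Sylow pro-$p$ subgroups over large residue fields}

In this section $q$ exceeds a suitable absolute constant and $k=\overline{\F}_p$. We write $H_j(X)$ for the dual of $H^j(X,k)$.

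\subsection{Weights}

Let $T$ be the group of Teichm\"uller points of the standard torus, so that $I=T\ltimes P$ is an Iwahori subgroup. Let $\alpha_1,\dots,\alpha_l$ be the simple roots and $-\alpha_0$ the highest root. For $0\leqslant s\leqslant l$, let $P_s\supset I$ be the corresponding minimal parahoric subgroup and $Q_s$ its pro-$p$ radical. Put
$$U_s=P/Q_s\cong\F_q,\qquad N_s=H_1(Q_s),\qquad Z_s=T\cap\ker\alpha_s .$$
There is a natural map $\SL_2(\F_q)\to P_s/Q_s$ taking the upper unipotent group onto $U_s$.

The Teichm\"uller points of the adjoint torus act on all these groups. A \emph{weight} is a character of this finite torus, that is, an element of the root lattice modulo $q-1$. We call it \emph{small} if it equals $p^i\alpha+p^j\beta$ with $\alpha,\beta\in\Phi\cup\{0\}$. The Moy--Prasad filtration gives central series of $P$ and $Q_s$ whose factors are elementary abelian, with weights $p^i\alpha$ for $\alpha\in\Phi\cup\{0\}$. By Hochschild--Serre, all weights of $H_j(P)$ and $H_j(Q_s)$ are small for $j\leqslant2$. These modules are defined over $\F_p$, so multiplication by $p$ preserves multiplicities.

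Let $\lambda$ be a sum of at most four terms $bp^i\beta$, with $\beta\in\Phi$ and $|b|\leqslant4$. The exponents $i$ are defined modulo $a$. After multiplying by a power of $p$ we may take them in $[0,3a/4]$, and in $[0,a/2]$ if there are two terms. The pairings of $\lambda$ with the cocharacters $\gamma^\vee$ and $2\gamma^\vee-\langle\alpha_s,\gamma^\vee\rangle\alpha_s^\vee$, for $\gamma\in\Phi$, are then $O(q^{3/4})$. So, with this normalization:
\begin{description}
\item[(R)] if $\lambda$ is trivial on $T$ then $\lambda=0$, and if $\lambda$ is trivial on $Z_s$ then $\lambda\in\mathbf Q\alpha_s$.
\end{description}
In particular, distinct small weights remain distinct on $T$.

\begin{lemma}\label{low}
Let $j\leqslant2$.
\begin{enumerate}
\item The Steinberg module of $\SL_2(\F_q)$ is not a composition factor of any $H_j(Q_s)$.
\item For each small weight $\chi\neq0$ there is a node $s$, independent of $j$, such that $\chi$ does not occur in the coinvariants $H_j(Q_s)_{U_s}$. If $\chi$ occurs in $H_2(U_t)$, we may take $s=t$.
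\end{enumerate}
\end{lemma}

\begin{proof}
Small weights restrict along $\alpha_s^\vee$ to at most $49a^2$ characters of $\F_q^\times$. Let $0\leqslant n\leqslant6\sqrt q$ have $p$-adic digits $n_i$. The simple module $L(q-1-n)$ has dimension $\prod(p-n_i)\geqslant q/(n+1)$. Its weights are distinct integers in $[1-q,q-1]$, so it affords at least $q/(3n+3)>49a^2$ characters. Hence it is not a composition factor of $H_j(Q_s)$. The case $n=0$ is assertion 1.

Normalize $\chi$ to a non-zero $\lambda$ as above. The $\alpha_s^\vee$ positively span the cocharacter space, so $n=\langle\lambda,\alpha_s^\vee\rangle$ is positive for some $s$, and $n\leqslant6\sqrt q$. If $\chi$ occurred in $H_j(Q_s)_{U_s}$, then some composition factor would have lowest weight congruent to $n$. That factor would be $L(q-1-n)$, which is excluded.

Finally, the weights of $H_2(U_t)$ are $p^i\alpha_t$ and $(p^i+p^{i'})\alpha_t$ with $i<i'$, each occurring once. They pair positively with $\alpha_t^\vee$.
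\end{proof}

\subsection{The homology of $P$}

We treat the zero weight with the spectral sequence of the building, a tool used for central extensions in \cite{PR}.

\begin{prop}\label{zero}
We have $h^1(G,k)=h^1(I,k)=0$ and $h^2(G,k)=h^2(I,k)=\delta$.
\end{prop}

\begin{proof}
Let $j\leqslant2$. We have ${\rm Ind}_I^{P_s}k=k\oplus\mathcal S$, where the Steinberg module $\mathcal S$ is projective for $P_s/Q_s$. By Lemma \ref{low}, $H^j(P_s,\mathcal S)={\rm Hom}_{P_s}(H_j(Q_s),\mathcal S)=0$. Hence restriction $H^j(P_s,k)\to H^j(I,k)$ is bijective.

On $H^j(I,k)$, the operator ${\rm res}\circ{\rm cor}_I^{P_s}=1+T_s$ is therefore the identity, so the Hecke operator $T_s$ vanishes. For any parahoric $P_J\supset I$ it follows that ${\rm res}\circ{\rm cor}_I^{P_J}=\sum_{w\in W_J}T_w=1$. As the index is prime to $p$, we get $H^j(P_J,k)\cong H^j(I,k)$.

In the spectral sequence for the action of $\G(K)$ on its building, the rows $j\leqslant2$ are thus cochain complexes of a simplex with constant coefficients. So $H^j(\G(K),k)\cong H^j(I,k)$, and (F5) applies.
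\end{proof}

\begin{prop}\label{mult}
The weights of $H_1(P)$ are the $p^i\alpha_s$, each occurring once. Unless $l=1$ and $p=2$, the $T$-module $H_2(P)$ is multiplicity free.
\end{prop}

\begin{proof}
Proposition \ref{zero} deals with the zero weight. For $\chi\ne0$, choose $s$ as in Lemma \ref{low} and apply Hochschild--Serre to $Q_s\lhd P$. This gives $H_1(P)_\chi=H_1(U_s)_\chi$, and the first assertion follows, since $P$ maps onto every $U_s$. It also shows that the multiplicity $m(\chi)$ of $\chi$ in $H_2(P)$ is at most its multiplicity in
$$Y_s=H_2(U_s)\oplus H_1(U_s,N_s).$$
We show that $Y_s$ is multiplicity free.

Let $\Lambda=k[U_s]$, with the basis $\xi^{(n)}$, $0\leqslant n<q$, dual to the functions $u^n$. Then $\xi^{(n)}$ has weight $n\alpha_s$, and $\Lambda=k[\xi_j:j\in\mathbf Z/a]/(\xi_j^p)$ with $\xi_j=\xi^{(p^j)}$. The augmentation ideal $\mathfrak n$ is multiplicity free. So is $H_1(U_s,\Lambda v)\cong(\mathfrak a/\mathfrak{na})\otimes v$, for any non-zero weight vector $v$ with annihilator $\mathfrak a$.

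Suppose $l\geqslant2$. In the exact sequence
$$H_2(U_s)\to(N_s)_{U_s}\to H_1(P)\to H_1(U_s)\to0$$
the first map vanishes by Lemma \ref{low}. So $(N_s)_{U_s}$ has the weights $p^i\alpha_t$, $t\ne s$, each once. Up to a scalar, the only linear relation between $\alpha_0,\dots,\alpha_l$ has all its coefficients positive. By (R), these weights are therefore distinct and non-trivial on $Z_s$. Since $Z_s$ centralizes $U_s$, the $Z_s$-eigenspaces of $N_s$ are cyclic modules $\Lambda v_{t,i}$, with $v_{t,i}$ of weight $p^i\alpha_t$. As $Z_s$ acts trivially on $H_2(U_s)$, the module $Y_s$ is multiplicity free.

Suppose $l=1$, and measure weights in multiples of $\alpha_1$. The two nodes are exchanged by an automorphism of $P$ that negates weights, so we need only consider $s=1$, where $Q_s=G_1$. For $p$ odd, $N_1=\mathfrak{sl}_2(\F_q)\otimes k=\bigoplus_i\Lambda v_i$. Here $v_i$ has weight $-p^i$ and annihilator $(\xi_i^3,\ \xi_j:j\ne i)$. The weights of $Y_1$ are thus
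$$p^i,\qquad p^i+p^j\ (i<j),\qquad p^j-p^i\ (i\ne j),\qquad 2p^i\ (\hbox{if }p>3).$$
They are distinct by (R).
\end{proof}

Since $I$ has index prime to $p$ in $G$, every $G$-module $M$ over $k$ satisfies
\begin{equation}\label{borel}
h^j(G,M)\leqslant h^j(I,M)\leqslant\sum_{\chi\in{\rm Hom}(T,k^\times)}\dim H_j(P)_\chi\cdot\dim M_\chi .
\end{equation}
Hence $h^1(G,M)\leqslant\dim M$ always, and $h^2(G,M)\leqslant\dim M$ unless $l=1$ and $p=2$.

\begin{proof}[Proof of Theorem \ref{sylow}]
Proposition \ref{mult} gives $d(P)$. For every $s$, the differentials from $H_*(U_s)$ to $H_*(U_s,N_s)$ vanish, because $Z_s$ acts trivially on the source and without fixed vectors on the target. So each $Y_s$ is a subquotient of $H_2(P)$. The non-zero weights of $H_2(P)$ are therefore exactly those of the various $Y_s$, each with multiplicity one.

For $p\geqslant5$ the structure constants are invertible, so the Frattini quotient of $Q_s$ is its first Moy--Prasad layer. This layer is the sum of the $\alpha_s$-strings through the affine simple roots $\alpha_t$, $t\neq s$. Thus $v_{t,i}$ has annihilator $(\xi_i^{n+1},\ \xi_j:j\neq i)$, where $n=-\langle\alpha_t,\alpha_s^\vee\rangle\leqslant3$. We obtain the following weights:
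\begin{itemize}
\item the $d$ weights $p^i\alpha_s$;
\item one weight $p^i\alpha_s+p^j\alpha_t$ for each unordered pair $(s,i)\ne(t,j)$, except when $i=j$ and $s,t$ are adjacent;
\item for each of these $a\varepsilon$ exceptions, the two weights $p^i(\alpha_t+(1-\langle\alpha_t,\alpha_s^\vee\rangle)\alpha_s)$ obtained from the two orderings of $s,t$.
\end{itemize}
Each involves at most two of the $l+1\geqslant3$ nodes, so they are distinct and non-zero by (R). Adding the zero weight gives $h^2(P,\F_p)=d+\binom d2+a\varepsilon+\delta$, and (F1) concludes the proof.
\end{proof}

\subsection{The group $\SL_2$ in residue characteristic $2$}

Here $\delta=0$ exactly when $K=\F_q(\!(t)\!)$.

\begin{prop}\label{two}
If $l=1$ and $p=2$, then $h^2(G,M)-h^1(G,M)\leqslant(1+\delta)\dim M$ for every non-trivial simple module $M$ over $k$.
\end{prop}

\begin{proof}
We first describe $N=N_1$. If $e\geqslant2$, then \eqref{xy} shows that the Frattini subgroup of $G_1$ is $G_3\,h(1+\m^2)$. For Teichm\"uller elements $u$ and $z$, modulo this subgroup,
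$$x(u)y(\pi z)x(-u)\equiv y(\pi z)\,y(\pi^2uz^2)\,h(1+\pi uz)\,x(\pi u^2z)\,x(\pi^2u^3z^2).$$
Tensor with $k$ and collect the coefficient of $z^{2^{i+1}}$. We find $N=\bigoplus_i\Lambda v_i$, where $\Lambda v_i$ has the basis
$$v_i,\quad \xi_iv_i,\quad \xi_{i+1}v_i,\quad \xi_i\xi_{i+1}v_i,\quad \xi_{i+2}v_i\qquad\hbox{of weights}\qquad-2^{i+1},\ -2^i,\ 0,\ 2^i,\ 2^{i+1}.$$
All other monomials kill $v_i$. If $e=1$, the Frattini subgroup is $G_2$, and the same description holds with $\xi_iv_i=0$.

So the weights of $H_1(U_1,N)$ are among $3\cdot2^i$, $2^{i+2}$ and $2^j-2^{i+1}$ with $j\neq i+1,i+2$. Comparing binary expansions, we get
$$m(\pm2^i)\leqslant2,\qquad m(\pm3\cdot2^i)\leqslant3,\qquad m(\chi)\leqslant1\ \hbox{ otherwise}.$$

We have $M=\bigotimes_{i\in S}V_i$ for some non-empty $S\subset\mathbf Z/a$, where $V_i$ is the Frobenius twist of the natural module with weights $\pm2^i$. Put $\lambda=\sum_{i\in S}2^i$.

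If $|S|=1$, then $h^2(G,M)\leqslant4$ by \eqref{borel}, which suffices when $\delta=1$. When $\delta=0$, we have $G=\bar G\ltimes G_1$. Then $h^1(G,M)=h^1(\bar G,M)+\dim{\rm Hom}_G(N,M)\geqslant2$, and again we are done.

Let $|S|\geqslant2$ and $B=I/G_1$. A $G$-homomorphism $H_2(G_1)\to M$ is determined by its composite with the projection onto the lowest weight $k_{-\lambda}$. So Hochschild--Serre gives $h^2(G,M)\leqslant c_1+c_2+c_3$, where
$$c_1=h^2(B,M),\qquad c_2=\dim{\rm Ext}^1_B(N,M),\qquad c_3={\rm rank}\big(H^2(I,k_{-\lambda})\to H^2(G_1,k)\big)\leqslant m(-\lambda).$$
Let $\Lambda'\subset\Lambda$ be generated by the $\xi_j$ with $j\notin S+1$. Then $M$ is coinduced from the $\Lambda'$-module $k_\lambda$. Hence $c_1$ and $c_2$ are the multiplicities of $\lambda$ in ${\rm Tor}_2^{\Lambda'}(k,k)$ and in ${\rm Tor}_1^{\Lambda'}(k,N)$.

The first of these has the weights $2^j+2^{j'}$, where $j,j'\notin S+1$. The second is a subquotient of the span of the $\xi_j\otimes w$, where $j\notin S+1$ and $w\in N$. Note that $\lambda=2^j-2^i$ would force $j\in S+1$. There are three cases.
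\begin{itemize}
\item If $|S|\geqslant3$, then $c_1=c_2=0$ and $c_3\leqslant3<\dim M$.
\item If $S=\{j,j'\}$ with $j-j'\neq\pm1$, then $c_1,c_3\leqslant1$. In weight $\lambda$ there are the elements $\xi_j\otimes\xi_{j'+1}v_{j'-1}$ and $\xi_j\otimes\xi_{j'}\xi_{j'+1}v_{j'}$, and those with $j,j'$ exchanged. The second one is a boundary, since $\xi_j\xi_{j'+1}v_{j'}=0$. So $c_2\leqslant2$, and $h^2(G,M)\leqslant4=\dim M$.
\item If $S=\{j,j+1\}$, then $c_1=0$, $c_2\leqslant2$ and $c_3\leqslant3$, which suffices when $\delta=1$. When $\delta=0$, we have $I=B\ltimes G_1$, so the kernel of the map defining $c_3$ surjects onto ${\rm Ext}^1_B(N,k_{-\lambda})$. This group is non-zero, because the relation $\xi_jv_{j+1}=0$ has weight $-\lambda$. Hence $c_3\leqslant2$ and $h^2(G,M)\leqslant4$.\qedhere
\end{itemize}
\end{proof}

\section{Central extensions of $\SL_2(\OO)$}

Now $q$ is arbitrary. The computation in this section is modelled on those of Moore \cite{Mo} and of Dennis and Stein \cite{DS}.

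\subsection{Lifting the root subgroups}

We consider central extensions $E$ by $\F_p$ in two situations. In each we find an integer $\nu$ and canonical continuous homomorphisms $\tilde x,\tilde y:\m^\nu\to E$ that lift $x,y$ and are equivariant under $h(1+\m)$.

\medskip\noindent{\bf Case A:} $l=1$, $E$ is an extension of $G_1$, and $\nu=12$.

Commutators of lifts of $x(u)$ and $x(u')$ define a biadditive map $b:\m\times\m\to\F_p$. It satisfies $b(zu,u')=b(u,u'/z)$ whenever $z$ is, modulo $p$, the square of an element of $1+\m$. This applies to $z_1=1+\pi^2$, $z_2=1+\pi^4$ and $z_3=1+\pi^2+\pi^4$. We have
$$z_1+z_2-z_3-1=0,\qquad z_1^{-1}+z_2^{-1}-z_3^{-1}-1=-\pi^6(2+\pi^2+\pi^4)/z_1z_2z_3 .$$
The last element and $p$ generate an ideal containing $\m^8$, so $b(\m,\m^9)=0$.

Put $t_0=1+\pi$, taking $\pi=2$ if $p=2$ and $e=1$. Then $\omega(t_0^2-1)\leqslant3$. For $u\in\m^9$, define $\tilde x((t_0^2-1)u)$ to be the commutator of any lifts of $h(t_0)$ and $x(u)$. This has the required properties on $\m^{12}$, and $\tilde y$ is defined in the same way.

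\medskip\noindent{\bf Case B:} $l$ is large, $E$ is an extension of $G$, and $\nu=0$.

By (F4), the map $\St\to G$ lifts uniquely to $E$. The lift is continuous on root subgroups, since these are expressed by commutators. We let $\tilde x,\tilde y$ be the images of $x_{\pm\alpha}$ for a long root $\alpha$. They are equivariant under all of $h(\OO^\times)$.

\subsection{The depth of an extension}

Let $\tilde T$ be the preimage of $h(1+\m)$ in $E$. For $u,v\in\m^\nu$ with $t=1+uv\in1+\m$, define $\eta(u,v)\in\tilde T$, a lift of $h(t)$, by
$$\tilde x(u)\tilde y(v)=\tilde y(v/t)\,\eta(u,v)\,\tilde x(u/t).$$
For $u\neq0$ we also write $\theta(u,t)=\eta(u,v)$. The additivity and equivariance of $\tilde x,\tilde y$ give
\begin{gather}
\eta(u+u',v)=\eta\big(u',v/(1+uv)\big)\,\eta(u,v),\qquad \eta(u,v+v')=\eta(u,v)\,\eta\big(u/(1+uv),v'\big),\label{add}\\
\theta(u,t_1t_2)=\theta(u,t_1)\,\theta(u/t_1,t_2),\qquad \theta(s^2u,t)=\tilde s\,\theta(u,t)\,\tilde s^{-1}.\label{coc}
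\end{gather}
Here $\tilde s$ is any lift of $h(s)$, with $s\in1+\m$, or with $s\in\OO^\times$ in Case B.

The elements $\theta(u,t)\theta(u',t)^{-1}\in\F_p$ depend linearly on the class of $E$. Let $\mathcal V_n$ be the space of classes for which they all vanish when $\omega(t-1)>n$. Every class lies in some $\mathcal V_n$. Indeed, take an open normal subgroup $E'$ of $E$ meeting $\F_p$ trivially. If $\omega(uv)$ is large, then $\tilde x(u)$ or $\tilde y(v)$ lies in $E'$, and hence so does $\eta(u,v)$.

\begin{lemma}\label{depth}
Let $n\geqslant\max(1,4p\nu)$. Then $\mathcal V_n=\mathcal V_{n-1}$ unless $n=pe/(p-1)$, in which case $\dim\mathcal V_n/\mathcal V_{n-1}\leqslant\delta$.
\end{lemma}

\begin{proof}
Take a class in $\mathcal V_n$. By \eqref{coc}, the elements $\theta(u,t)$ with $\omega(t-1)>n$ form a central subgroup of $\tilde T$ meeting $\F_p$ trivially. We factor it out. By \eqref{add} and \eqref{coc}, the elements $\eta(u,v)$ with $\omega(uv)=n$ are then central, depend only on the leading terms of $u$ and $v$, and are biadditive in them. We write such elements additively.

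\smallskip\noindent{\bf Step I: identities.}
For $\omega(\sigma uv)\geqslant n$, put $\Delta(\sigma;u,v)=\eta(\sigma u,v)-\eta(u,\sigma v)\in\F_p$. If $\sigma,uv\in\m$, then expanding $\eta(u+\sigma u,v/(1+\sigma))$ by \eqref{add} gives
\begin{equation}\label{shift}
\theta((1+\sigma)u,1+uv)=\theta(u,1+uv)+\Delta(\sigma;u,v).
\end{equation}
Let $t_i=1+uv_i\in1+\m$, with $\omega(u^2v_1v_2)=n$. By \eqref{coc} and \eqref{shift}, the commutator $[\theta(u,t_1),\theta(u,t_2)]$ equals $2\Delta(uv_1;u,v_2)$. Expanding $\theta(u,t_1t_2)=\theta(u,t_2t_1)$ therefore gives
\begin{equation}\label{anti}
\Delta(uv_1;u,v_2)+\Delta(uv_2;u,v_1)=0 .
\end{equation}
For $p=2$ this reads
\begin{equation}\label{sym}
\eta(u^2v_1,v_2)=\eta(u^2v_2,v_1).
\end{equation}
The same identities hold with the two variables of $\eta$ exchanged.

In Case B there are two more identities for $\omega(uv)=n$:
\begin{equation}\label{extra}
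\eta(\sigma u,v)=\eta(u,\sigma v)\ \hbox{ for }\sigma\in\OO^\times,\qquad\eta(1,uv)=\eta(uv,1).
\end{equation}
Lifts of Teichm\"uller elements centralize $\tilde T$, so the first identity holds when $\sigma$ is a square. Every residue is a sum of two squares, so it holds in general. The Steinberg relation $\tilde x(1)\tilde y(z)\tilde x(-1)=\tilde y(1)\tilde x(-z)\tilde y(-1)$ gives $\eta(1,z)=\eta(-z,-1)$, which is the second. The case $n=1$ follows from \eqref{extra}, so assume $n\geqslant2$.

\smallskip\noindent{\bf Step II: the leading term.}
We claim that there is an additive map $\varphi:\m^n/\m^{n+1}\to\F_p$ such that
\begin{equation}\label{lead}
\Delta(\sigma;u,v)=\omega(\sigma)\,\varphi(\sigma uv).
\end{equation}

Let $p$ be odd. If $\sigma,uv\in\m$, write $1+\sigma=s^2$. By \eqref{coc} and \eqref{shift}, $\Delta(\sigma;u,v)$ is the commutator of lifts of $h(s)$ and $h(1+uv)$, so it depends only on $\sigma$ and $uv$. We may thus define $\varphi(\pi uv)=\Delta(\pi;u,v)$. Now use the rule
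$$\Delta(\sigma\sigma';u,v)=\Delta(\sigma;\sigma'u,v)+\Delta(\sigma';u,\sigma v).$$
Applied to the product of a unit $\sigma$ and $\pi$, in either order, it shows that $\Delta(\sigma;u,v)$ depends only on $\sigma$ and $uv$ for units as well. It then shows that $\Delta(\sigma^p;u,v)=0$ for units $\sigma$. Every unit is a $p$-th power modulo $\m$, so $\Delta$ vanishes for all units, and \eqref{lead} follows.

Let $p=2$. It suffices to show that $\eta(\tau^2u,v)=\eta(u,\tau^2v)$ when $\omega(\tau)\leqslant1$, for then $\eta(u,v)$ depends only on $uv$ and on the parity of $\omega(u)$.

In Case A, one of $u,v$ has valuation at least $3\nu$, say $u=c^2u'$ with $c=\pi^\nu$. Two applications of \eqref{sym} give
$$\eta(\tau^2c^2u',v)=\eta(\tau^2c^2v,u')=\eta(c^2u',\tau^2v).$$
In Case B, units $\tau$ are covered by \eqref{extra}. Moreover $\eta$ is symmetric at valuation $n$, by \eqref{extra} and by \eqref{sym} with $u=1$. For $\tau\in\m$, \eqref{sym} then gives $\eta(\tau^2u,v)=\eta(\tau^2v,u)=\eta(u,\tau^2v)$.

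\smallskip\noindent{\bf Step III: constraints on $\varphi$.}
The map $\varphi$ depends linearly on the class, and it vanishes exactly on $\mathcal V_{n-1}$. By \eqref{anti} and \eqref{lead}, $n\varphi=0$. So we may assume that $p$ divides $n$.

Let $t\in1+\m$ satisfy $\omega(t^p-1)=n\leqslant p\,\omega(t-1)$, and let $u\in\{\pi^\nu,\pi^{\nu+1}\}$. By \eqref{coc},
$$\theta(u,t^p)=\prod_{i=0}^{p-1}\theta(u/t^i,t).$$
For $p$ odd, each factor equals $\theta(u,t)$, by conjugation with the element $\theta(u,t)^{-i/2}$. For $p=2$, \eqref{shift} and \eqref{lead} show that $\theta(u/t,t)$ differs from $\theta(u,t)$ by an element of $\F_2$ independent of $u$. Also $\theta(u,t)^p$ is independent of $u$, since the kernel $\F_p$ has exponent $p$. So $\theta(u,t^p)$ is the same for both values of $u$, which means that $\varphi(t^p-1)=0$.

By the standard description of $p$-th powers of principal units, these elements $t^p-1$ fill $\m^n/\m^{n+1}$ unless $n=pe/(p-1)$. In that case they fill a subgroup of index $p^\delta$.
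\end{proof}

\subsection{Consequences}

\begin{prop}\label{sl2}
For fixed $q$, the groups $\SL_2(\OO)$ have presentations of size bounded independently of $K$.
\end{prop}

\begin{proof}
By \eqref{xy}, the Frattini subgroup of $G_1$ contains $G_5$. So $d(G_1)$ is bounded, and so is $d(G_{2n})$ for $n=48p$. By Lemma \ref{depth} in Case A, $\mathcal V_n$ has codimension at most $1$ in $H^2(G_1,\F_p)$.

For a class in $\mathcal V_n$, the set $\tilde y(\m^n)\,\theta(\pi^\nu,1+\m^{2n})\,\tilde x(\m^n)$ is a closed subgroup meeting $\F_p$ trivially. So the class dies on $G_{2n}$. By Hochschild--Serre,
$$\dim\mathcal V_n\leqslant h^2(G_1/G_{2n},\F_p)+h^1\big(G_1/G_{2n},H^1(G_{2n},\F_p)\big),$$
which is bounded. By (F1), $G_1$ has a bounded presentation. Hence so does its extension $G$ by the fixed finite group $\bar G$.
\end{proof}

\begin{prop}\label{schur}
If $l$ is large, then $G$ is perfect and $h^2(G,\F_p)=\delta$, for every $K$.
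\end{prop}

\begin{proof}
Perfectness follows from (F4). For the upper bound it suffices, by Lemma \ref{depth} in Case B, to show that $\mathcal V_0=0$.

Put $\tilde w(u)=\tilde x(u)\tilde y(-1/u)\tilde x(u)$ and $\tilde h(u)=\tilde w(u)\tilde w(-1)$. For $u\in\OO^\times$ and $t\in1+\m$, the definition of $\eta$ gives
$$\tilde h(tu)\tilde h(u)^{-1}=\tilde w(tu)\tilde w(-u)=\eta(u(t-1),1/u).$$
For a class in $\mathcal V_0$ we thus have $\tilde h(tu)=\tilde h(t)\tilde h(u)$, and $\tilde h(t)$ commutes with $\tilde h(u)$ by \eqref{coc}. So the symbols in $E$ depend only on residues, and they define a Steinberg cocycle on $\F_q^\times$. Such a cocycle is trivial \cite{Sb,Ma}, and $E$ splits by (F2).

If $\delta=1$, the units form a hyperplane in $K^\times/K^{\times p}$, which has dimension at least $3$. The Hilbert symbol is non-degenerate, so it is non-trivial on units. As $\St$ is perfect, the extension in (F5) does not split over $G$.
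\end{proof}

\section{Presentations for a fixed root system}

\subsection{Large residue fields}

\begin{prop}\label{largeq}
Fix $\Phi$. If $q$ is large enough, then $d(G)=2$ and $r(G)=2+\delta$ for every $K$.
\end{prop}

\begin{proof}
Section 2 verifies the hypotheses of Lemma \ref{crit} in characteristic $p$. It remains to consider a non-trivial simple $\bar G$-module $M$ in another characteristic. Since $\bar G$ is $2$-generated, $h^1(\bar G,M)\leqslant\dim M$. We show that $h^2(\bar G,M)\leqslant\dim M$.

If $l=1$, the cohomology of $\bar G$ has period $4$ at every prime other than $p$. So $h^2(\bar G,M)=\dim H_1(\bar G,M)=h^1(\bar G,M^*)\leqslant\dim M$.

Let $l\geqslant2$; the implied constants below depend only on $\Phi$. For each proper standard parabolic subgroup $R=L\ltimes U$ of $\bar G$, fix a non-zero central cocharacter $\lambda$ of its Levi factor, and put $Z=\lambda(\F_q^\times)$.

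If $\langle\beta,\lambda\rangle\ne0$, then $Z$ permutes the non-trivial characters of $x_\beta(\F_q)$ in orbits of size at least $(q-1)/|\langle\beta,\lambda\rangle|$. So the vectors of $M^Z$ fixed by $x_\beta(\F_q)$ have codimension $O(\dim M/q)$ in $M^Z$. These root subgroups generate $\bar G$, and therefore $\dim M^Z=O(\dim M/q)$.

As $Z$ is cyclic, $h^i(Z,M^U)\leqslant\dim M^Z$ for all $i$. The group $L/Z$ has a bounded presentation by (F6). Hochschild--Serre and (F1) now give
$$h^j(R,M)=h^j(L,M^U)=O(\dim M/q)\qquad(j\leqslant2).$$
By the Solomon--Tits resolution, $h^2(\bar G,M)$ is at most a sum of boundedly many such terms, together with $\dim{\rm Hom}(\mathcal S,M)$ if $l=2$. Here $\mathcal S$ is the Steinberg module of $\bar G$. It is generated by a vector fixed by the torus, so this last term is at most $\dim M^Z$. Hence $h^2(\bar G,M)=O(\dim M/q)$.
\end{proof}

\subsection{Small residue fields}

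Using torus elements to propagate commutator relations is a familiar device; see \cite{Sp,Al}.

\begin{prop}\label{fixed}
For fixed $\Phi$, the groups $\G(\OO)$ have presentations of size bounded independently of $K$.
\end{prop}

\begin{proof}
By Propositions \ref{largeq} and \ref{sl2}, we may fix $q$ and assume $l\geqslant2$. For non-proportional roots $\alpha,\beta$, let $\tau_{\alpha\beta}\in G$ be the value at $1+\pi$ of the cocharacter $2\beta^\vee-\langle\alpha,\beta^\vee\rangle\alpha^\vee$. It centralizes $X_\alpha$ and acts on $X_\beta$ by $(1+\pi)^n$, where $1\leqslant n\leqslant4$.

Let $\Omega$ be the set of the $\zeta\pi^j$, where $\zeta$ is a Teichm\"uller element and $0\leqslant j\leqslant3$. The ideal $(p,(1+\pi)^n-1)$ contains $\m^4$. So $\Omega$ topologically generates $\OO$ as a module over $\mathbf Z[(1+\pi)^n]$.

Let $\Gamma$ be the profinite group generated by one copy of $\SL_2(\OO)$ for each positive root, subject to the following relations, all valid in $G$:
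\begin{itemize}
\item a chosen word representing $\tau_{\alpha\beta}$ acts on the generators of each copy as it does in $G$;
\item the commutator formula for $[x_\alpha(u),x_\beta(v)]$ holds for all non-proportional $\alpha,\beta$ and all $u,v\in\Omega$.
\end{itemize}
By Proposition \ref{sl2}, $\Gamma$ has a bounded presentation.

We prove that the commutator formula holds in $\Gamma$ for all $u,v$, by induction on the angle between $\alpha$ and $\beta$. Let $X$ be the subgroup of $\Gamma$ generated by the root subgroups strictly between $\alpha$ and $\beta$. By induction, $XX_\alpha$ and $XX_\beta$ are groups that map isomorphically into $G$. It follows that the set of pairs $(u,v)$ satisfying the formula is a closed subgroup in each variable separately. Conjugating by $\tau_{\alpha\beta}$ and $\tau_{\beta\alpha}$, we see that it is stable under multiplying either variable by $(1+\pi)^n$. It contains $\Omega\times\Omega$, so it is all of $\OO\times\OO$.

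We obtain a homomorphism $\St\to\Gamma$. It kills the symbols, since they vanish in $\SL_2(\OO)$. So $\Gamma\to G$ has a continuous section. The image of the section contains the generators, and hence $\Gamma\cong G$.
\end{proof}

\section{The large rank case}

For $j=1,2$, let $\rho_j(\Phi)$ be the supremum of $h^j(G,M)/\dim M$ over all $K$ and all non-trivial simple modules $M$, in any characteristic. It is finite by Proposition \ref{fixed} and (F1). We write $\rho_j(n)$ when $\G=\SL_n$.

\begin{theorem}\label{rank}
For $j=1,2$, we have $\rho_j(\Phi)\to0$ as $l\to\infty$.
\end{theorem}

The idea is that cohomology is almost detected on a product of two conjugate subgroups of half the rank, and conjugacy then saves a constant factor. Throughout, $\Phi$ is classical of large rank, with Bourbaki's numbering, and implied constants are absolute.

\subsection{Restriction to a product of two blocks}

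Choose $m$ with $2m\in\{l-2,l-1\}$. As in \cite[\S4.2]{CLR}, we cover the diagram by three subdiagrams. Let $J_1,J_2,J_3$ be the complements of
$$\{m\}\cup\{2m,\dots,l\},\qquad\{m-1,m+1,2m-1\},\qquad\{m-2,m+2,2m-2\}.$$
These three sets are disjoint, so any two nodes lie together in some $J_i$.

Let $G_J$ be the group of $\OO$-points of the simply connected subgroup attached to $J$. Then $L=G_{J_1}=L_1\times L_2$, where $L_1\cong L_2\cong\SL_m(\OO)$ are exchanged by an element of $G$. If $J$ is any intersection of the $J_i$, then $G_J=L'\times H$. Here $L'\subset L$ is the product of the two long blocks, which are groups $\SL_n(\OO)$ with $m-4\leqslant n\leqslant m$, and $H$ has rank at most $7$. Put
$$\epsilon=\frac1m+\max_{m-4\leqslant n\leqslant m}\rho_1(n).$$

\begin{lemma}\label{fix}
For every $G$-module $Y$ and every $L'$ as above, $\dim Y^{L'}-\dim Y^G=O(\dim Y/m)$.
\end{lemma}

\begin{proof}
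For a subgroup $A$, let $f(A)$ be the codimension of $Y^A$. The increment $f(\langle A,B\rangle)-f(A)$ can only decrease when $A$ is enlarged.

The group $\SL_{i+1}$ is generated by its two standard copies of $\SL_i$, which share a copy of $\SL_{i-1}$. So the sequence $f(\SL_{i+1})-f(\SL_i)$ is non-increasing, and its $i$-th term is at most $\dim Y/i$. Thus, in any subgroup containing a block $\SL_i$, enlarging that block by one coordinate increases $f$ by at most $\dim Y/i$. Boundedly many such steps lead from $L'$ to $\SL_l(\OO)$, and to $G$ itself in type $A$.

In the other types, adjoining a conjugate $g\,\SL_l\,g^{-1}$, where $g$ centralizes $\SL_{l-2}$, costs at most $2\dim Y/(l-2)$. Write the roots in the usual basis $\mathbf e_i$. Taking for $g$ a lift of the sign change of $\mathbf e_{l-1}$ and $\mathbf e_l$, we obtain all the root subgroups for $\pm\mathbf e_i\pm\mathbf e_j$.

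In type $B$, the further choice $g=x_{\mathbf e_l}(1)$ yields $X_{\mathbf e_{l-1}}$, by the commutator formula. In type $C$, the choices $g=x_{2\mathbf e_l}(1)$ and $g=x_{2\mathbf e_l}(\pi)$ yield $X_{2\mathbf e_{l-1}}$, because the elements $u^2$ and $\pi u^2$ topologically generate the additive group of $\OO$. In each case we reach $G$.
\end{proof}

\begin{lemma}\label{res}
Let $M$ be a non-trivial simple $G$-module. The kernel of $H^j(G,M)\to H^j(L,M)$ has dimension $O(\dim M/m)$ for $j=0,1$, and $O(\epsilon\dim M)$ for $j=2$. Moreover $h^0(L',M)=O(\dim M/m)$.
\end{lemma}

\begin{proof}
The statements in degree $0$ follow from Lemma \ref{fix}. The kernel $\mathcal K$ in degree $1$ defines an extension $0\to M\to Y\to\mathcal K\to0$ with $Y^G=0$ and $\dim Y^L\geqslant\dim\mathcal K$. Lemma \ref{fix} gives $\dim\mathcal K=O((\dim M+\dim\mathcal K)/m)$, as required.

Now consider degree $2$. By the K\"unneth formula, applied to composition factors, $h^1(L',M)\leqslant\epsilon\dim M$. The groups $H$ have bounded presentations by Proposition \ref{fixed}. So, by Hochschild--Serre, for each $G_J=L'\times H$ the following spaces have dimension $O(\epsilon\dim M)$:
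$$H^0(G_J,M),\qquad H^1(G_J,M),\qquad\ker\big(H^2(G_J,M)\to H^2(L',M)\big).$$

Take the classes of $G$ that vanish on $L$. We impose three sets of linear conditions, each of codimension $O(\epsilon\dim M)$.
\begin{enumerate}
\item The class vanishes on $G_{J_2}$ and on $G_{J_3}$. We then choose, linearly in the class, a cocycle and cochains $b_i$ trivializing it on $G_{J_i}$.
\item Each cocycle $b_i-b_{i'}$ on $G_{J_i\cap J_{i'}}$ is the coboundary of some $v_{ii'}\in M$, again chosen linearly.
\item The element $v_{12}+v_{23}+v_{31}$ of $H^0(G_{J_1\cap J_2\cap J_3},M)$ vanishes.
\end{enumerate}
Under these conditions we can change the $b_i$ by coboundaries so that they agree on the intersections. The corresponding extension of $G$ then has compatible sections over the three groups $G_{J_i}$. By (F3) they define a lift of $\St$, which kills the symbols. So the class is zero.
\end{proof}

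\subsection{Proof of Theorem \ref{rank}}

Let $M$ be a non-trivial simple $G$-module of dimension $D$, and write $\rho_j=\rho_j(m)$. Among the composition factors of $M|_L$, let $\mu_0$ be the number of trivial ones. Let $\mu$ be the total dimension of those that are non-trivial on $L_1$ and trivial on $L_2$. By symmetry, $2\mu\leqslant D$.

The function $h^1-h^0$ is subadditive on short exact sequences. With the K\"unneth formula, this gives $h^1(L,M)-h^0(L,M)\leqslant2\mu\rho_1-\mu_0$. By Lemma \ref{res},
\begin{equation}\label{first}
h^1(G,M)+\mu_0\leqslant\rho_1D+O(D/m).
\end{equation}

The image of $H^j(G,M)$ in $H^j(L_1,M)$ is fixed by $L_2$. Its dimension is therefore at most the number of trivial $L_2$-composition factors of $H^j(L_1,M)$. By Proposition \ref{schur}, (F6) and the long exact sequence, this number is at most $\mu\rho_j+(j-1)\mu_0$.

A class of $G$ that vanishes on $L_1$ also vanishes on its conjugate $L_2$. So it remains to bound the dimension $\kappa_j$ of the kernel of
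$$H^j(L,M)\to H^j(L_1,M)\oplus H^j(L_2,M).$$

For $j=1$, this is the kernel of $H^1(L_2,M^{L_1})\to H^1(L_2,M)$. It is a quotient of $(M/M^{L_1})^{L_2}$ on which $L$ acts trivially, so $\kappa_1\leqslant\mu_0$. Hence
$$h^1(G,M)\leqslant\tfrac12\rho_1D+\mu_0+O(D/m).$$
Adding \eqref{first}, we obtain
$$\rho_1(\Phi)\leqslant\tfrac34\rho_1(m)+O(1/m).$$
Iterating this in type $A$ shows that $\rho_1(n)\to0$. Hence $\rho_1(\Phi)\to0$ in all types, and $\epsilon\to0$.

For $j=2$, Hochschild--Serre and the long exact sequence give
$$\kappa_2\leqslant h^1\big(L_2,H^1(L_1,M)\big)+h^1(L_2,M/M^{L_1})\leqslant(\rho_1^2+\rho_1)D=O(\epsilon D).$$
Also $\mu_0=O(\epsilon D)$ by \eqref{first}. With Lemma \ref{res}, this yields
$$\rho_2(\Phi)\leqslant\tfrac12\rho_2(m)+O(\epsilon).$$
The same iteration shows that $\rho_2(\Phi)\to0$.\qed

\subsection{Conclusion}

\begin{proof}[Proof of Theorems \ref{exact} and \ref{bounded}]
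By Theorem \ref{rank} and Proposition \ref{schur}, there is an $l_0$ such that Lemma \ref{crit} applies whenever $l\geqslant l_0$, for every $K$. For each of the finitely many root systems of smaller rank, Proposition \ref{largeq} leaves out only finitely many $q$. This proves Theorem \ref{exact}. Applying Proposition \ref{fixed} to those same root systems proves Theorem \ref{bounded}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
The groups $\SL_2(\F_q)$ are treated in \cite[Theorems 7.2, 7.3]{GKKL1}, so let $l\geqslant2$. The group $\bar G$ is a retract of $G=\G(\F_q[[t]])$, and so $h^2(\bar G,M)\leqslant h^2(G,M)$. For all but finitely many $(\Phi,q)$, the right side is at most $\dim M$ for every non-trivial simple $M$. This follows from \eqref{borel}, the proof of Proposition \ref{largeq}, and Theorem \ref{rank}. For trivial $M$ we have $h^2(\bar G,M)=0$ by (F6). The bound extends to all modules by the long exact sequence, and (F1) gives the presentation.
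\end{proof}

\end{document}
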